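# A short proof of the Minkowski length bound for toric surface codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soprunov and Soprunova bounded the minimum distance of a toric surface code in terms of the Minkowski length of its polygon. We prove their theorem, with the same constants, without classifying polygons or maximal decompositions. The main observation is that in a polygon of Minkowski length $\ell$, the lattice points other than the vertices are distinct modulo $\ell$. The argument also shows that the bounds hold once the field size exceeds a quantity linear in the area.

## 1. Introduction

A *polygon* is the convex hull of a nonempty finite subset of $\mathbb Z^2$; segments are allowed. We write $A(Q)$ for the area of a polygon $Q$, $N(Q)$ for its number of lattice points, and $I(Q)$ for its number of interior lattice points. A segment has $I=0$. A segment is *primitive* if its only lattice points are its endpoints. An *exceptional triangle* is a triangle with exactly three boundary lattice points and one interior lattice point.

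The *(full) Minkowski length* $L(P)$ is the largest number of polygons of positive dimension whose Minkowski sum lies in $P$. Such a sum with $L(P)$ summands is a *maximal decomposition in $P$*. By definition, if a lattice translate of $Q_1+\dots+Q_k$ lies in $P$, then $\sum L(Q_i)\le L(P)$.

For a Laurent polynomial $f$ in two variables, let $Z(f)$ be its number of zeros in $(\mathbb F_q^*)^2$.

**Theorem A** (Soprunov–Soprunova [SS, Theorems 1 and 2]). *Let $P$ be a polygon of area $A$ and Minkowski length $L$. Let $f\ne0$ be a Laurent polynomial over $\mathbb F_q$ whose Newton polygon lies in $P$.*

*(i) Put $c_1=A/2-L+9/4$. If $q\ge\max\big(23,(c_1+\sqrt{c_1^2+5/2})^2\big)$, then*
$$Z(f)\le L(q-1)+2\sqrt q-1 .$$

*(ii) Put $c_2=A/2-L+11/4$. If no maximal decomposition in $P$ contains an exceptional triangle and $q\ge\max\big(37,(c_2+\sqrt{c_2^2+2})^2\big)$, then*
$$Z(f)\le L(q-1).$$

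For $P\subseteq[0,q-2]^2$, evaluating these polynomials on $(\mathbb F_q^*)^2$ gives Hansen's toric code $\mathcal C_P$, whose minimum distance is $(q-1)^2-\max_{f\neq 0}Z(f)$. So the two conclusions say, respectively,
$$d(\mathcal C_P)\ge (q-1)^2-L(q-1)-2\sqrt q+1,\qquad d(\mathcal C_P)\ge (q-1)^2-L(q-1).$$

### Previous work

Little and Schenck [LS] introduced the method of applying the Hasse–Weil bound to each factor of $f$. They obtained a bound in terms of Minkowski sums for $q\ge(4I(P)+3)^2$.

The only proof of Theorem A that I know is the original one. It classifies the polygons of length one and describes the maximal decompositions containing an exceptional triangle. It then shows that a polygon of length two has at most three interior lattice points, classifies those with exactly three, and examines their sums with exceptional triangles. The length two analysis [SS, Proposition 1.10] is sketched with the help of figures. The proof also uses the classification of polygons without interior lattice points, and mixed areas. The later survey [S] lists the sixteen polygons of length two, omitting the proof as tedious.

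### What is new

We replace all these classifications by one congruence lemma (Lemma 1) and a short consequence (Lemma 2). Exceptional triangles are handled by grouping them in pairs, and a count of lattice points replaces mixed areas. We also treat factors that are not defined over $\mathbb F_q$.

We keep two ideas from [SS]: the boundary correction in the Hasse–Weil bound (3), and the area estimate for polynomials with at most $L-2$ factors. Both are derived below, and no result of [SS] is assumed. Apart from elementary convexity, the inputs are Pick's formula, the Hasse–Weil bound for singular curves, and the genus formula for curves on toric surfaces.

The proof also gives a new sufficient condition on $q$.

**Theorem B.** *Both parts of Theorem A remain true if the condition on $q$ is replaced by*
$$q\ge\max\big(37,\ 4(\sqrt{I(P)}+2)^2\big).$$
*In particular, $q\ge\max\big(37,4(L+2)^2\big)$ suffices.*

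For the dilates $dP$ of a fixed two-dimensional polygon, the thresholds of [LS] and [SS] grow like $d^4$, while this one grows like $d^2$. For long thin polygons the thresholds of Theorem A can be smaller.

## 2. Lattice points

Let $Q$ be a two-dimensional polygon and put $\ell=L(Q)$. Two distinct lattice points congruent modulo $m$ span a sum of $m$ lattice segments. This gives the familiar fact (see [R], [SS]) that
$$\text{the lattice points of } Q \text{ are distinct modulo } \ell+1. \tag{1}$$

Discarding the vertices lowers the modulus by one. The step of moving a longest chord to a vertex appears in Bárány–Füredi [BF, Lemma 1]; see also [ABDLT].

**Lemma 1.** *For each nonzero $u\in\mathbb Z^2$, the polygon $Q$ contains at most one segment $[p,p+\ell u]$ with $p\in\mathbb Z^2$, and such a segment has a vertex of $Q$ as an endpoint. Hence the lattice points of $Q$ that are not vertices are distinct modulo $\ell$, and there are at most $\ell^2$ of them.*

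*Proof.* If there were two such segments, starting at $p\ne p'$, then $Q$ would contain $[p,p']+\ell[0,u]$. This is a sum of $\ell+1$ segments, which is impossible.

The length of the chord cut from $Q$ by a line parallel to $u$ is a piecewise linear function of the position of the line. It breaks only at lines through vertices, so some longest chord parallel to $u$ ends at a vertex $v$. Thus, if $Q$ contains $[p,p+\ell u]$, it also contains $[v,v+\ell u]$ or $[v-\ell u,v]$. By uniqueness this is the same segment. ∎

**Lemma 2.** *If $L(Q)\le2$, then $I(Q)\le3$.*

*Proof.* Suppose not. By Lemma 1, $\ell=2$ and the set $J$ of interior lattice points consists of one point from each class modulo $2$. Each vertex is therefore congruent to some $p\in J$, and the midpoint $p'$ of the two is again in $J$. So
$$\text{every vertex of } Q \text{ equals } 2p'-p \text{ for some distinct } p,p'\in J. \tag{2}$$

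The set $J$ contains every lattice point of its convex hull. It has no three collinear points, since the outer two of three consecutive lattice points on a line are congruent modulo $2$. By Pick's formula, a triangle whose only lattice points are its vertices has area $1/2$. Hence either $J$ is the vertex set of a parallelogram of area $1$, or one point of $J$ is the centroid of the other three.

*Parallelogram.* Choose lattice coordinates with $J=\{0,1\}^2$. By the uniqueness in Lemma 1, at most one vertex in (2) comes from a horizontal pair $p,p'$, and at most one from a vertical pair. Diagonal pairs give the corners of $[-1,2]^2$, and by (1) at most one of these lies in $Q$. So $Q$ is a triangle with one vertex of each kind, and by symmetry the corner is $(2,2)$. Since $(0,0)$ is interior, the other vertices are $(-1,i)$ and $(j,-1)$ with $i,j\in\{0,1\}$. Then $2A(Q)=9-(2-i)(2-j)<9$, whereas Pick's formula gives $2A(Q)\ge9$.

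*Centroid.* Translate so that $J=\{0,a,b,c\}$ with $a+b+c=0$. By (1), $Q$ does not contain $2b-a=c+3b$ or any of the five analogous points. So by (2) its vertices are among $2a,2b,2c,-a,-b,-c$. The interior point $a$ lies on the line through $-b$ and $-c$, and $2a$ is the only one of these six points on its side of that line. Hence $2a\in Q$, and likewise $2b,2c\in Q$. Now $Q$ contains both $2a$ and $b+c=-a$, contradicting (1). ∎

**Corollary 3.** *If $T$ and $T'$ are exceptional triangles, then $L(T+T')\ge3$.*

*Proof.* Adding the interior lattice point of $T$ to the four lattice points of $T'$ gives four interior lattice points of $T+T'$. Apply Lemma 2. ∎

## 3. Irreducible factors

From now on $q\ge23$, and we write
$$n=q-1,\qquad s=\sqrt q .$$
Since $s(s-4)>3$, we have $4s+2\le n$. Recall that the Newton polygon of a product is the sum of the Newton polygons of the factors. Irreducibility refers to the ring of Laurent polynomials, in which monomials are units.

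**Lemma 4.** *In proving Theorems A and B, we may assume that $f$ is a monomial times a product of absolutely irreducible polynomials defined over $\mathbb F_q$.*

*Proof.* Consider the nonzero Laurent polynomials over $\overline{\mathbb F}_q$ that have Newton polygon in $P$ and vanish at all zeros of $f$ in $(\mathbb F_q^*)^2$. Choose one, $h$, whose Newton polygon is minimal under inclusion. Scale each irreducible factor $g$ of $h$ so that its coefficient at some vertex of its Newton polygon is $1$.

Let $g^\sigma$ be obtained by raising the coefficients of $g$ to the $q$th power. If $g\ne g^\sigma$, then $g-g^\sigma$ vanishes at all zeros of $g$ in $(\mathbb F_q^*)^2$ and has a strictly smaller Newton polygon. Substituting it for $g$ contradicts the choice of $h$. So every factor is defined over $\mathbb F_q$, and we may replace $f$ by a scalar multiple of $h$. ∎

Let $g$ be absolutely irreducible and defined over $\mathbb F_q$, with Newton polygon $Q$. If $Q$ is a segment, a monomial change of variables turns $g$ into a unit times $x-\alpha$. Then $N(Q)=2$ and $Z(g)=n$.

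If $Q$ is two-dimensional and has $e$ primitive edges, then
$$Z(g)\le n+2-e+2s\,I(Q). \tag{3}$$
To see this, let $C$ be the closure of $\{g=0\}$ in a smooth projective toric surface whose fan refines the normal fan of $Q$. We use two standard facts.

* The curve $C$ has arithmetic genus $I(Q)$ ([F, p. 91]; [LS, Proposition 5.1]).
* An absolutely irreducible projective curve over $\mathbb F_q$ of arithmetic genus $\pi$, possibly singular, has at most $q+1+2\pi\sqrt q$ rational points [AP].

On the boundary orbit of a primitive edge, the equation of $C$ is $\alpha+\beta z=0$ with $\alpha,\beta\in\mathbb F_q^*$. So at least $e$ rational points of $C$ lie outside the torus, which proves (3).

Call $g$ **heavy** if $Z(g)>L(Q)\,n$.

**Lemma 5.** *Let $g$ be heavy, with Newton polygon $Q$.*

*(a) If $L(Q)=1$, then $Q$ is an exceptional triangle and $Z(g)\le n+2s-1$.*

*(b) If $L(Q)\ge2$, then $I(Q)\ge3$.*

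*(c) If $L(Q)=2$, then $s\le6$ and $Z(g)\le2n+2s-1$.*

*Proof.* Since $Z(g)>n$, the polygon $Q$ is two-dimensional.

(a) All edges are primitive, so (3) gives $Z(g)\le n-1+2sI(Q)$. Thus $I(Q)\ge1$. By (1) we have $N(Q)\le4$, so $Q$ is an exceptional triangle and the bound follows.

(b) Otherwise (3) gives $Z(g)\le n+2+4s\le2n$.

(c) By (b) and Lemma 2, $I(Q)=3$. By Lemma 1, at most one boundary lattice point is not a vertex, so $e\ge2$. Hence
$$2n+1\le Z(g)\le n+6s\le 2n+2s-1 .$$
The first two inequalities give $s^2\le6s$. ∎

## 4. Proof of Theorem A

By Lemma 4, write $f$ as a monomial times $g_1\cdots g_k$, with each $g_i$ absolutely irreducible and defined over $\mathbb F_q$. Let $Q_i$ be the Newton polygon of $g_i$, and put $\ell_i=L(Q_i)\ge1$. A lattice translate of $R=Q_1+\dots+Q_k$ lies in $P$, so $\sum\ell_i\le L$. Also $Z(f)\le\sum Z(g_i)$.

### Case 1: every heavy factor has $\ell_i=1$

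Group the heavy factors in pairs, with at most one left over. We build a Minkowski sum inside $R$ as follows.

* A factor that is not heavy supplies $\ell_i$ summands and has at most $\ell_i n$ zeros.
* A pair of heavy factors supplies three summands, by Lemma 5(a) and Corollary 3. It has at most $2(n+2s-1)\le3n$ zeros.
* A leftover heavy factor supplies one summand, an exceptional triangle. It has at most $n+2s-1$ zeros.

Let $M\le L$ be the total number of summands. Then $Z(f)\le Mn$ if no factor is left over, and $Z(f)\le Mn+2s-1$ otherwise. This proves (i).

Since $2s-1\le n$, we can have $Z(f)>Ln$ only if a factor is left over and $M=L$. But then we have built a maximal decomposition containing an exceptional triangle. This proves (ii).

Note that this case uses only $q\ge23$.

### Case 2: some heavy factor, say $g_1$, has $\ell_1\ge2$

Here $k\le L-1$, and $I(Q_1)\ge3$ by Lemma 5(b). Put
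$$G=I(Q_1)+\sum_{i\ge2}\big(N(Q_i)-2\big).$$
Every factor satisfies $Z(g_i)\le n+2s(N(Q_i)-2)$. This is an equality for segments, and otherwise follows from (3) and $N(Q_i)\ge I(Q_i)+3$. Using this for $i\ge2$ and (3) for $i=1$, we get
$$Z(f)\le kn+2+2sG. \tag{4}$$

Next we bound $G$. Adding an interior lattice point of $Q_1$ to lattice points of $Q_2,\dots,Q_k$ gives an interior lattice point of $R$. Nonempty finite sets $S,S'\subset\mathbb Z^2$ satisfy $|S+S'|\ge|S|+|S'|-1$, as one sees by ordering them lexicographically. Therefore $I(R)\ge G+k-1$.

The lattice perimeter is additive under Minkowski sums, if the length of a segment is counted twice. So $R$ has at least $3+2(k-1)$ boundary lattice points. Pick's formula now gives
$$A\ge A(R)\ge G+2k-\tfrac32. \tag{5}$$

Finally, the hypotheses on $q$ imply
$$2c_1s\le q-\tfrac52\ \text{ in part (i)},\qquad 2c_2s\le q-2\ \text{ in part (ii)}. \tag{6}$$

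*Suppose $k\le L-2$.* By (4) and (5), $Z(f)\le kn+2+2s(A-2k+\frac32)$. The right side increases with $k$, because $n\ge4s$. Hence
$$Z(f)\le (L-2)n+2+2s\big(A-2L+\tfrac{11}2\big).$$
The last term equals both $4c_1s+2s$ and $4c_2s$. By (6), the right side is at most $Ln+2s-1$ in part (i), and at most $Ln$ in part (ii).

*Suppose $k=L-1$.* Then $\ell_1=2$ and all other $\ell_i$ equal $1$. Lemma 5(c) gives $s\le6$, so we are in part (i). By (5) and (6),
$$G\le A-2L+\tfrac72=2c_1-1<s-1\le5 .$$
A second heavy factor would have $N(Q_i)=4$ by Lemma 5(a), forcing $G\ge3+2$. So $g_1$ is the only heavy factor, and Lemma 5(c) gives
$$Z(f)\le(2n+2s-1)+(k-1)n=Ln+2s-1. \qquad ∎$$

## 5. Proof of Theorem B

It suffices to show that Case 1 applies. Since $q\ge37$, Lemma 5(c) rules out heavy factors of length two.

Suppose a heavy factor $g$ has Newton polygon $Q$ with $\ell=L(Q)\ge3$, and put $\rho=\sqrt{I(Q)}$. Lemma 1 gives $\rho\le\ell$, so
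$$I(Q)\le\ell\rho\le(\ell-1)\rho+\ell\le(\ell-1)\big(\rho+\tfrac32\big).$$
A lattice translate of $Q$ lies in $P$, so $I(Q)\le I(P)$, and the hypothesis gives $2\rho+3\le s-1$. By (3),
$$Z(g)\le n+2+2sI(Q)\le n+(\ell-1)\big(1+s(s-1)\big)\le\ell n .$$
This contradicts heaviness. The last assertion of the theorem follows from $I(P)\le L^2$, which is contained in Lemma 1. ∎
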